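\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,times}
\usepackage[margin=1in]{geometry}

\title{Short Proofs of Grid-Minor Bounds for Map Graphs and Power Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof: }\ignorespaces}
  {\hspace*{\fill}$\Box$\medskip}
\def\tw{\mathop{\rm tw}\nolimits}

\begin{document}
\maketitle

\begin{abstract}
Demaine and Hajiaghayi proved that a map graph of treewidth $r^3$ has an
$\Omega(r)\times\Omega(r)$ grid minor, and that a polynomial relation between
treewidth and grid minors survives taking powers of a graph. We derive both
results from the grid theorem for planar graphs and two lemmas of a few lines
each. For powers, the loss in the exponent drops from $4$ or $6$ to~$2$.
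With one more page, the same lemmas show that treewidth $24r(r+1)$ already
forces an $r\times r$ grid minor in a map graph. This is optimal up to the
constant factor, and answers a question of Demaine and Hajiaghayi.
\end{abstract}

\section{Introduction}

Bidimensionality turns grid-minor theorems into algorithms. If a graph
parameter is large on grids and does not increase under taking minors, then a
graph on which it is small has no large grid minor. Such a graph has small
treewidth, so dynamic programming applies. The running time depends on how much
treewidth is needed to force an $r\times r$ grid minor. The answer is $O(r)$
for planar graphs \cite{RST94} and for graphs excluding a fixed minor
\cite{DH08}. For general graphs, $r^9$ times a polylogarithmic factor suffices
\cite{CT21}, and a recent preprint lowers the exponent to~$6$ \cite{Haj26}.

Demaine and Hajiaghayi \cite{DH05} studied two families that contain
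arbitrarily large cliques; the journal version, with Kawarabayashi, is
\cite{DHK09}. The first family is the \emph{map graphs} of Chen, Grigni, and
Papadimitriou \cite{CGP02}, in which regions of a planar map are adjacent as
soon as they share a point. Here they showed that treewidth $O(r^3)$ forces an
$r\times r$ grid minor \cite[Theorem~7]{DH05}, and asked whether the exponent
$3$ is necessary. The second family is the \emph{powers} $G^k$. If treewidth
$cr^\alpha$ forces an $r\times r$ grid minor in $G$, they showed that
$cr^{\alpha+4}$ does so in $G^k$ for even~$k$, and $cr^{\alpha+6}$ for odd~$k$
\cite[Theorem~9]{DH05}.

Their proof for map graphs first normalizes the map. It then compares the map
graph, the dual graph, the radial graph, and the union of the last two. The long
step moves a grid minor into the dual graph, by rerouting paths around the
vertices of the map and confining each path to a rectangle of a partially
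triangulated grid. Fomin, Lokshtanov, and Saurabh \cite{FLS12} later relied on
this step to treat map graphs without large cliques. The proof for powers is a
separate covering argument, with two cases according to the parity of~$k$.

\subsection{Our Results and Techniques}

Section~\ref{sec:map} proves the cubic bound for map graphs with no
normalization, no dual graph, and no rerouting. Let $R$ be the planar bipartite
graph of incidences between nations and points. A minor of $R$ whose branch
sets all contain nations is also a minor of the map graph: just delete the
points from the branch sets. Every edge of $R$ contains a nation, so any grid
minor of $R$ acquires this property when we merge its $2\times2$ blocks. This
observation replaces the long step of \cite{DH05}.

Section~\ref{sec:power} treats all powers at once and obtains the exponent
$\alpha+2$. For powers of $H$-minor-free graphs and of map graphs the exponent
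is~$3$, where \cite{DH05} has $5$ or $7$, and $7$ or $9$, respectively.
Sections \ref{sec:map} and~\ref{sec:power} together reprove the treewidth-grid
relations of \cite{DH05} in full. (Its byproduct on duals of bounded-genus
graphs is not considered here.)

Section~\ref{sec:tight} goes further and lowers the exponent for map graphs to
the optimal value~$2$. It replaces each point of $R$ by a square grid, and then
looks for nations in the rows and columns of a grid minor. The quadratic bound
appears to be new. Both proofs for map graphs use one outside result, the planar
grid theorem, and use it once. The proof in \cite{DH05} assumes the same theorem.

The closest earlier work is by Fomin, Lokshtanov, Panolan, Saurabh, and Zehavi
\cite{FLPSZ19}. Working with $R$ directly, they show that a map graph has
either a large grid minor or a tree decomposition in which every bag is a union
of few cliques. This also implies a cubic bound. Section~\ref{sec:map} has the
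same outline, for which we claim no novelty, and the merging observation is
elementary enough that it may have been noticed before. Our contribution there
is to reduce the whole argument to two general lemmas, which then also give the
stronger bounds.

Several other ingredients are borrowed. Lemma~\ref{lem:bags} is standard, and
special cases of it appear in \cite{DH05}. Katsikarelis, Lampis, and Paschos
\cite{KLP19} use balls of radius $k/2$ to bound the treewidth of powers of
bounded-degree graphs. Replacing vertices by grids is a familiar device, used
recently for weighted treewidth by Marx, Pilipczuk, and W\k{e}grzycki
\cite{MPW26}. Lemma~\ref{lem:columns} is essentially Lemma~9.3 of Hajiaghayi
and JafariRaviz \cite{HJ26}, and an earlier lemma of its kind is in
\cite{DFHT04}. We include proofs of all our lemmas.

\subsection{Algorithmic and Combinatorial Applications}

Let $P$ be a graph parameter that does not increase under taking minors and is
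at least $g(r)$ on the $r\times r$ grid, where $g$ is unbounded. The following
statement strengthens each of the parameter-treewidth bounds in
\cite[Theorem~1]{DH05}.

\begin{theorem}\label{thm:parameter}
Let $F$ be a graph, and let $\rho$ be the least positive integer with
$g(\rho)>P(F)$.
\begin{enumerate}
\item If $F$ is a map graph, then $\tw(F)=O(\rho^2)$.
\item If $F$ is a power of a map graph, or of an $H$-minor-free graph for
fixed~$H$, then $\tw(F)=O(\rho^3)$.
\item If $F$ is a power of a graph in which, for every $r$, treewidth at least
$cr^\alpha$ forces an $r\times r$ grid minor, then
$\tw(F)<2c\rho^{\alpha+2}$.
\end{enumerate}
\end{theorem}

Indeed, $F$ has no $\rho\times\rho$ grid minor, so the three parts follow from
Theorem~\ref{thm:tight}, Corollary~\ref{cor:power}, and
Theorem~\ref{thm:power}, respectively.

For example, suppose that $g(r)=\Omega(r^2)$, and that $P$ can be computed in
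time $2^{O(w)}n^{O(1)}$ from a tree decomposition of width~$w$. A decomposition
of width $O(\tw(F))$ can be found in time $2^{O(\tw(F))}n^{O(1)}$ \cite{RS95}.
Hence $P$ can be computed on map graphs in time $2^{O(P(F))}n^{O(1)}$, whereas
the cubic bound gives $2^{O(P(F)^{3/2})}n^{O(1)}$. For several particular
problems, faster algorithms are known \cite{FLPSZ19}.

\section{Definitions and Preliminaries}

Graphs are finite and nonempty, and $r$ and $k$ are positive integers. We write
$\omega(G)$ for the size of a largest clique of~$G$. A vertex set is
\emph{connected} if it is nonempty and induces a connected subgraph. Two vertex
sets \emph{touch} if they intersect or an edge joins them.

\paragraph{Treewidth.}
A \emph{tree decomposition} $(T,\chi)$ of $G$ assigns a \emph{bag}
$\chi_i\subseteq V(G)$ to each node $i$ of a tree~$T$. The ends of each edge
must share a bag, and the nodes whose bags contain any given vertex must form a
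nonempty subtree. The \emph{treewidth} $\tw(G)$ is the least $w$ for which some
tree decomposition has all bags of size at most $w+1$.

\paragraph{Minors.}
A \emph{model} of $H$ in $G$ is a family of disjoint connected
\emph{branch sets} $X_a\subseteq V(G)$, for $a\in V(H)$, such that $X_a$ and
$X_b$ touch for every edge $ab$ of~$H$. We call $H$ a \emph{minor} of $G$ if it
has a model in~$G$.

\paragraph{Grid minors.}
The $s\times t$ \emph{grid} is the Cartesian product of paths on $s$ and $t$
vertices. The $r\times r$ grid is a subgraph of $K_{r^2}$, so
\begin{equation}\label{eq:clique}
\text{a graph $G$ with no $r\times r$ grid minor has } \omega(G)<r^2.
\end{equation}
We use the following two published results. The second is needed only for the
statements about $H$-minor-free graphs.

\begin{theorem}[\cite{RST94}]\label{thm:planar}
A planar graph with no $t\times t$ grid minor has treewidth at most $6t-5$.
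\end{theorem}

\begin{theorem}[\cite{DH08}]\label{thm:minorfree}
For each graph $H$ there is a constant $c_H>0$ such that, for every~$r$, an
$H$-minor-free graph of treewidth at least $c_Hr$ has an $r\times r$ grid minor.
\end{theorem}

\paragraph{Powers.}
The graph $G^k$ has vertex set $V(G)$, and two distinct vertices are adjacent
in it when their distance in $G$ is at most~$k$. Its subgraph induced by $U$ is
written $G^k[U]$.

\paragraph{Map graphs and radial graphs.}
Take a graph embedded in the plane, call its vertices \emph{points}, and choose
a set $U$ of its faces, called \emph{nations}. The \emph{map graph} $M$ has
vertex set~$U$, and two nations are adjacent when some point lies on the
boundary of both. The \emph{radial graph} $R$ is the simple bipartite graph
joining each nation to the points on its boundary. It is planar, since the
edges at a nation can be drawn inside that face. By definition $M=R^2[U]$, and
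the neighbors in $R$ of any point form a clique of~$M$.

\section{Treewidth-Grid Relation for Map Graphs}\label{sec:map}

We need one lemma to transfer tree decompositions from a graph $G$ to a
graph~$M$, and one to transfer minors. Neither involves planarity.

\begin{lemma}\label{lem:bags}
Assign to each vertex $u$ of $M$ a connected set $S_u\subseteq V(G)$, so that
$S_u$ and $S_v$ touch for every edge $uv$ of~$M$. If each vertex of $G$ lies in
$S_u$ for at most $p$ vertices~$u$, then $\tw(M)+1\le p\,(\tw(G)+1)$.
\end{lemma}

\begin{proof}
Take an optimal tree decomposition $(T,\chi)$ of~$G$, and put
$\chi'_i=\{u : S_u\cap\chi_i\ne\emptyset\}$. The nodes whose bags meet a
connected set form a subtree, because the subtrees of adjacent vertices
overlap. Two sets that touch meet a common bag. So $(T,\chi')$ is a tree
decomposition of~$M$, and $|\chi'_i|\le p\,|\chi_i|$.
\end{proof}

\begin{lemma}\label{lem:trace}
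Let $U=V(M)\subseteq V(G)$. Suppose that two distinct vertices of $U$ are
adjacent in $M$ whenever $G$ has a path between them with no internal vertex
in~$U$. If $H$ has a model in $G$ whose branch sets all meet~$U$, then $H$ is a
minor of~$M$.
\end{lemma}

\begin{proof}
The vertices of $U$ along a path of $G$ form, in order, a path of~$M$. So if
$X$ is connected in $G$ and meets~$U$, then $X\cap U$ is connected in~$M$.
Apply this to each branch set $X_a$, and to $X_a\cup X_b$ for each edge $ab$
of~$H$. It follows that the sets $X_a\cap U$ are a model of $H$ in~$M$.
\end{proof}

\begin{theorem}\label{thm:cubic}
A map graph $M$ with no $r\times r$ grid minor has treewidth less than $12r^3$.
\end{theorem}

\begin{proof}
Suppose that $R$ has a $2r\times2r$ grid minor. Merging the branch sets in
$2\times2$ blocks gives a model of the $r\times r$ grid in which every branch
set contains an edge of~$R$, and hence a nation. By Lemma~\ref{lem:trace} with
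$G=R$, this grid is a minor of~$M$, a contradiction. So
Theorem~\ref{thm:planar} gives
\begin{equation}\label{eq:radial}
\tw(R)+1<12r.
\end{equation}
Now let $S_u$ consist of the nation $u$ and its neighbors in~$R$. Adjacent
nations have intersecting sets. A nation lies in one set, and a point lies in
at most $\omega(M)<r^2$ sets. By Lemma~\ref{lem:bags}, $\tw(M)+1<r^2\cdot12r$.
\end{proof}

In particular, a map graph of treewidth $r^3$ has an
$\Omega(r)\times\Omega(r)$ grid minor, which is \cite[Theorem~7]{DH05}.

\section{Treewidth-Grid Relation for Power Graphs}\label{sec:power}

For powers we apply Lemma~\ref{lem:bags} to balls of radius $\lfloor
k/2\rfloor$. The lemma asks only that sets touch, so odd $k$ needs no separate
treatment.

\begin{lemma}\label{lem:power}
If $F=G^k[U]$ for some $U\subseteq V(G)$, then
$\tw(F)+1\le\omega(F)\,(\tw(G)+1)$.
\end{lemma}

\begin{proof}
Let $h=\lfloor k/2\rfloor$, and for $u\in U$ let $S_u$ be the set of vertices
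within distance $h$ of $u$ in~$G$. Since $k\le2h+1$, adjacent vertices of $F$
have touching sets. Since $2h\le k$, the vertices $u$ whose sets contain a
given vertex form a clique of~$F$. Apply Lemma~\ref{lem:bags} with
$p=\omega(F)$.
\end{proof}

\begin{theorem}\label{thm:power}
Let $c,\alpha>0$, and suppose that $\tw(G)\ge cr^\alpha$ implies that $G$ has
an $r\times r$ grid minor. For every~$k$, if $G^k$ has no $r\times r$ grid
minor, then $\tw(G^k)<2cr^{\alpha+2}$.
\end{theorem}

\begin{proof}
We may assume that $G$ has an edge, so that $\tw(G)\ge1$. The subgraph $G$ of
$G^k$ has no $r\times r$ grid minor, so $\tw(G)+1\le2\tw(G)<2cr^\alpha$. Now
apply Lemma~\ref{lem:power} and~(\ref{eq:clique}).
\end{proof}

This contains \cite[Theorem~9]{DH05} with the same constant~$c$, because
$2cr^{\alpha+2}\le cr^{\alpha+4}$ for $r\ge2$ and the case $r=1$ is trivial.

\begin{corollary}\label{cor:power}
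Suppose that $G^k$ has no $r\times r$ grid minor. If $G$ is $H$-minor-free,
then $\tw(G^k)<2c_Hr^3$. If $G$ is a map graph, then $\tw(G^k)<12r^3$.
\end{corollary}

\begin{proof}
The first claim follows from Theorems \ref{thm:minorfree} and~\ref{thm:power}.
For the second, let $R$ be the radial graph and $U$ the set of nations. Then
$G^k=R^{2k}[U]$. Since $G$ has no $r\times r$ grid minor, (\ref{eq:radial})
holds. Apply Lemma~\ref{lem:power} to $R^{2k}[U]$, and use~(\ref{eq:clique}).
\end{proof}

\section{Tight Treewidth-Grid Relation for Map Graphs}\label{sec:tight}

The proof of Theorem~\ref{thm:cubic} loses a factor $\omega(M)$ because many
sets $S_u$ pass through one point. We reduce this factor to $2$ by letting the
sets cross in pairs inside a grid. Nations are then scarcer in a grid minor,
and we need a second lemma to collect them.

\begin{lemma}\label{lem:expand}
For every map graph $M$, with set of nations~$U$, there is a planar graph $Q$
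with $U\subseteq V(Q)$ such that
\begin{enumerate}
\item[(a)] every component of $Q-U$ has at most $\omega(M)^2$ vertices;
\item[(b)] the hypothesis on paths in Lemma~\ref{lem:trace} holds with $G=Q$;
and
\item[(c)] $\tw(M)+1\le2\,(\tw(Q)+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $R$ in the plane and discard its isolated points. For each point~$x$, let
$u_1,\dots,u_d$ be its neighbors in cyclic order. Replace $x$ by a $d\times d$
grid $\Gamma_x$, and join $u_i$ to the top vertex of column~$i$. The top
vertices lie in order on the outer boundary of $\Gamma_x$, so this can be done
without crossings in a small disk around~$x$. Call the resulting graph~$Q$.

The components of $Q-U$ are the grids $\Gamma_x$, the $d$ nations attached to
$\Gamma_x$ form a clique of~$M$, and no edge of $Q$ joins two nations. This
gives (a) and~(b).

For (c), let $S_u$ consist of $u$ together with row $i$ and column $i$ of
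$\Gamma_x$, for every point $x$ and index $i$ such that $u$ is the $i$th
neighbor of~$x$. This set is connected. A nation lies only in its own set. The
vertex in row $i$ and column $j$ of $\Gamma_x$ lies in $S_{u_i}$ and $S_{u_j}$,
and in no other set. Thus adjacent nations have intersecting sets, and
Lemma~\ref{lem:bags} applies with $p=2$.
\end{proof}

\begin{lemma}\label{lem:columns}
Suppose that a grid has $r^2$ marked vertices in distinct columns, none of them
in the top $r$ rows or the bottom $r$ rows. Then it contains a model of the
$r\times r$ grid with a marked vertex in every branch set.
\end{lemma}

\begin{proof}
Contract vertical edges so that all rows other than the top $r$ and the bottom
$r$ become a single row. Number the rows $-r,\dots,r$. Let $z_1,\dots,z_{r^2}$
be the images of the marked vertices, from left to right; they all lie in
row~$0$. It suffices to find a subdivision of the $r\times r$ grid with these
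as its branch vertices.

Name the vertices of the $r\times r$ grid $z_1,\dots,z_{r^2}$ row by row,
reversing direction after each row. Its horizontal edges then have the form
$z_pz_{p+1}$, and we route them along row~$0$. Its vertical edges are
\[
z_{ar+1-t}\,z_{ar+t}\qquad(1\le a<r,\quad 1\le t\le r).
\]
To route such an edge, follow the columns of its two ends from row $0$ to row
$(-1)^at$, and connect them along that row. These paths meet row $0$ only at
their ends. For fixed~$a$ they are disjoint, because increasing $t$ moves both
columns outward and moves the row farther from row~$0$. Different values of $a$
with the same parity use disjoint intervals of columns. Values of opposite
parity use opposite sides of row~$0$. So all the paths are internally disjoint.
\end{proof}

\begin{theorem}\label{thm:tight}
A map graph $M$ with no $r\times r$ grid minor has treewidth less than
$24r(r+1)$.
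\end{theorem}

\begin{proof}
Take $Q$ from Lemma~\ref{lem:expand}, and let $N=2r^2+2r$. Suppose that $Q$
contains a model of the $N\times N$ grid. Mark each vertex of this grid whose
branch set contains a nation. Consider the central $2r^2\times2r^2$ subgrid,
and call a row or column of the subgrid \emph{empty} if it has no marked vertex.

There cannot be both an empty column and $r^2$ empty rows. Their union would be
a connected set of more than $r^4$ unmarked vertices, whose branch sets would
all lie in one component of $Q-U$. This is impossible by (a)
and~(\ref{eq:clique}).

So either no column is empty, or at least $r^2$ rows are not empty. After
transposing if necessary, the subgrid has $r^2$ marked vertices in distinct
columns. Apply Lemma~\ref{lem:columns} to the $N\times N$ grid, and replace
each grid vertex by its branch set. This gives a model of the $r\times r$ grid
in $Q$ with a nation in every branch set. By (b) and Lemma~\ref{lem:trace},
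this grid is a minor of~$M$, a contradiction.

Hence $Q$ has no $N\times N$ grid minor. Theorem~\ref{thm:planar} gives
$\tw(Q)+1<6N$, and (c) gives $\tw(M)<12N=24r(r+1)$.
\end{proof}

The lower bound of \cite[Proposition~8]{DH05} now matches up to a constant
factor. We recall it in the form we need.

\begin{proposition}
For every $r\ge2$, some map graph of treewidth $r^2-2$ has no $r\times r$ grid
minor.
\end{proposition}

\begin{proof}
Cut a disk into $r^2-1$ sectors and make each sector a nation. The map graph is
$K_{r^2-1}$, which has treewidth $r^2-2$ and fewer vertices than the grid.
\end{proof}

\section{Conclusion}

The treewidth-grid relations for map graphs and power graphs follow from two
elementary transfer lemmas. For map graphs, the treewidth needed to force an
$r\times r$ grid minor is $\Theta(r^2)$. In particular, map graphs cannot
supply the cubic lower bound for general graphs conjectured in
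\cite[Conjecture~16]{DH05}. We have not optimized the constants; replacing
$6t-5$ in Theorem~\ref{thm:planar} by the recent bound $4t+4$ \cite{CCJ26}
already lowers the leading ones.

For powers of planar graphs a gap remains. Squares of stars are cliques, so the
exponent is at least~$2$, and Corollary~\ref{cor:power} shows that it is at
most~$3$. Is it~$2$?

\end{document}
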